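\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Lf}{\mathrm{L}}
\newcommand{\Rt}{\mathrm{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Mesoscopic theory of the Josephson junction beyond the two-mode approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the Josephson relations for a planar junction from the full equations of non-relativistic scalar electrodynamics, without truncating the order parameter to two modes. For a wide gap of $L$ healing lengths, we prove that they hold with exponentially small error over a number of oscillations proportional to $L^2$, uniformly in the island length $a$ up to exponentially large values. The capacitance is that of parallel plates with a bounded surface correction, and the two-mode theory overestimates the oscillation frequency by the factor $\sqrt{1+2a/(3L)}$. At fixed $a$, we also find the leading behavior of every harmonic of the current phase relation. The higher harmonics originate in the space charge inside the gap and are given by the Taylor coefficients of the Lambert function.
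\end{abstract}

\maketitle

A Josephson junction (JJ)~\cite{josephson} enters the design of a superconducting circuit through a few numbers. Its critical current and capacitance contribute to the frequency and anharmonicity of a qubit~\cite{blais}, and spectroscopy is now precise enough to resolve higher harmonics of its current phase relation (CPR)~\cite{willsch,kim}. A theory that predicts these numbers from the geometry must reduce a nonlinear field equation to one charge and one phase, and its predictions are only as reliable as that reduction.

Maldonado, T\"ureci, and Rodriguez~\cite{MTR} proposed such a theory by treating the superconductor as a charged scalar field in a jellium background~\cite{pressure}. They restricted the order parameter to the span of two stationary states and obtained the Josephson relations, a second harmonic, and the charge qubit Hamiltonian. The critical currents were computed numerically and extrapolated by fits. They left the validity of the restriction as an open problem, expecting it to hold at large separation. Later developments, namely a quantum theory of finite islands~\cite{finite} and a three-dimensional treatment with magnetic screening~\cite{cai}, also keep two spatial modes.

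Two-mode dynamics has been justified rigorously for nonlinear Schr\"odinger equations with an external double well, when the interaction weakly perturbs the linear problem~\cite{sacchetti,bambusi,marzuola}. Those results do not apply here, because the Coulomb interaction itself shapes the wells and the barrier. Other work suggests that frozen modes can fail when interactions are strong. The charging energy of a trapped condensate depends on how its profile responds to added particles~\cite{zapata,giovanazzi}, and the charge on a normal conductor resides in a surface layer whose position corrects the geometric capacitance~\cite{lang,buttiker}. Higher Josephson harmonics have been attributed to transparent channels and series inductance~\cite{willsch,kim}, and to the response of the condensates at second order in the tunneling~\cite{meier,osin}.

In this work, we remove the two-mode approximation from the theory of Ref.~\cite{MTR} for wide gaps in zero external field. We prove that solutions of the full field equations obey the Josephson relations, with parameters determined by a single isolated island. The two-mode critical current turns out to be asymptotically correct, whereas the two-mode capacitance is asymptotically correct only for islands much thinner than the gap. We then determine all harmonics of the CPR to leading order, and we show that the nontrivial ground state contemplated in Ref.~\cite{MTR} cannot occur. The proofs are given in the appendices.

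The bosons have charge $q$, mass $m$, and bulk density $n_\text{s}$, and the junction has area $\sigma$. Let $\omega_\text{p}=\sqrt{n_\text{s}q^2/(\epsilon_0m)}$, and let $\xi=\sqrt{\hbar/(2m\omega_\text{p})}$ be the healing length. We measure length in units of $\xi$, time in $1/\omega_\text{p}$, density in $n_\text{s}$, potential in $\hbar\omega_\text{p}/q$, charge in $qn_\text{s}\sigma\xi$, and energy in $\hbar\omega_\text{p}n_\text{s}\sigma\xi$. With planar symmetry and no vector potential, the equations of motion (EOM) of Ref.~\cite{MTR} are
\begin{subequations}\label{eq:eom}
\begin{gather}
i\dot\psi=-\psi''+V\psi,\\
-2V''=|\psi|^2-\chi,\qquad V'(\pm\infty)=0,
\end{gather}
\end{subequations}
where $\chi$ equals one on the islands $L/2<|x|<L/2+a$ and zero elsewhere. We take $a\ge1$ and consider neutral fields $\psi\in H^1$ with $\int|x||\psi|^2dx<\infty$. The conserved energy is
\begin{equation}
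\En[\psi]=\int\left(|\psi'|^2+V'^2\right)dx.
\end{equation}
If $(\psi_0,V_0)$ is a time-independent solution, Gauss's law and an integration by parts give
\begin{equation}\label{eq:relative}
\En[\psi]-\En[\psi_0]=\int\left(|\psi'|^2+V_0|\psi|^2+(V'-V_0')^2\right)dx.
\end{equation}
For $\psi_0>0$, the first two terms integrate to $\int\psi_0^2|(\psi/\psi_0)'|^2dx$. This is the convexity familiar from Thomas-Fermi-von Weizs\"acker theory~\cite{BBL}.

We begin with one neutral island occupying $-a<y<0$. Its ground state $u>0$ has potential $U$ and energy $E_0$, and it decays into the vacuum as
\begin{equation}
u(y)\sim Ae^{-\kappa y},\qquad U(y)\to\kappa^2\qquad(y\to\infty).
\end{equation}
Thus $\kappa^2$ is the work function. A small added charge $Q$ whose field points toward $y=+\infty$ deforms $u$ into $u(1+Q\gamma)$. The profile $\gamma$ is the real minimizer in
\begin{subequations}\label{eq:ell}
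\begin{gather}
\ell\equiv\min_\gamma\int\left(4u^2\gamma'^2+p^2-\Theta(y)\right)dy,\\
p(y)\equiv2\int_{-\infty}^yu^2\gamma\,dy',\qquad p(\infty)=1,
\end{gather}
\end{subequations}
where $\Theta$ is the step function. The numbers $\kappa$, $A$, and $\ell$ depend only on $a$. The quantities $\kappa^{\pm1}$, $A^{\pm1}$, and $|\ell|$ are all bounded by a constant independent of $a$ [Appendices~\ref{sec:island} and~\ref{sec:screening}].

These three numbers determine the junction Hamiltonian
\begin{subequations}\label{eq:H}
\begin{gather}
H(Q,\phi)=\frac{Q^2}{2C}-I_0\cos\phi,\\
I_0=4\kappa A^2\eps,\qquad C=\frac{2}{L+2\ell},\qquad \eps\equiv e^{-\kappa L},
\end{gather}
\end{subequations}
whose small oscillations have frequency $\omega=\sqrt{I_0/C}$. Here $I_0$ is twice the Wronskian of the two tails, as in Bardeen's tunneling formula~\cite{bardeen}.

To assign a charge and a phase to a general field, we introduce the distances $y_\Lf=L/2+x$ and $y_\Rt=L/2-x$ from the inner surfaces. For $j=\Lf,\Rt$ we write $u_j=u(y_j)$, $\gamma_j=\gamma(y_j)$, and so on. We set
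\begin{subequations}\label{eq:variables}
\begin{gather}
Q\equiv Q_\Lf\equiv-Q_\Rt\equiv\int_{-\infty}^0\left(|\psi|^2-\chi\right)dx,\\
c_j\equiv2\int u_j\gamma_j\psi\,dx=|c_j|e^{i\theta_j},\qquad\phi\equiv\theta_\Rt-\theta_\Lf.
\end{gather}
\end{subequations}
The phase is thus averaged over the screening charge, a choice analogous to the orthogonality conditions of modulation theory~\cite{weinstein}. At the energies considered below, it differs by an exponentially small amount from the phase difference between any point of one island and any point of the other. The current at the center of the gap and the voltage between the islands are
\begin{equation}
I\equiv\int_{-1}^1\im(\psi^*\psi')\,dx,\quad
\Delta V\equiv\frac1a\int(u_\Lf^2-u_\Rt^2)V\,dx.
\end{equation}

\emph{Result 1.} Fix $\Lambda\ge1$. There are constants $\delta>0$ and $L_0$, depending only on $\Lambda$, such that the following holds for $L\ge L_0$, $1\le a\le e^{\delta L}$, and fields with $\En\le2E_0+\Lambda I_0$.

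(i) Every such field has $\En\ge2E_0+H(Q,\phi)-\eps^{6/5}$. We call it \emph{relaxed} if also
\begin{equation}\label{eq:relaxed}
\En\le2E_0+H(Q,\phi)+\eps^{6/5}.
\end{equation}
For any parameters with $H(Q,\phi)\le(\Lambda-1)I_0$, the field
\begin{equation}\label{eq:trial}
\Psi=\mathcal N\sum_je^{i\theta_j}u_j\left(1+Q_j\gamma_j\right),
\end{equation}
with $\mathcal N>0$ fixed by neutrality, is relaxed.

(ii) Every solution of Eqs.~\eqref{eq:eom} that is relaxed at $t=0$ satisfies the Josephson relations
\begin{subequations}\label{eq:josephson}
\begin{gather}
|I-I_0\sin\phi|\le\eps^{1/15}I_0,\\
|\dot\phi-\Delta V|+|\Delta V-Q/C|\le\eps^{1/15}\omega
\end{gather}
\end{subequations}
for all times with $\omega|t|\le\delta L^2$.

(iii) For such a solution, the pair $(Q/(C\omega),\phi)$ stays within $\eps^{1/15}$ of the trajectory of $H$ with the same initial values for $\omega|t|\le\delta L$. It does so for $\omega|t|\le\delta L^2$ if the orbit avoids the separatrix, in the sense that $|H-I_0|\ge I_0/\Lambda$ initially.

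Part (i) is proved in Appendix~\ref{sec:energy}, and the rest in Appendix~\ref{sec:dynamics}. Since $\Lambda$ is arbitrary, the result covers both finite-amplitude plasma oscillations and running states that display the AC Josephson effect. Equation~\eqref{eq:relaxed} says that the other modes of the condensate initially carry a negligible share of the Josephson energy. We show that this share stays negligible by bounding the growth of the excess energy, a strategy borrowed from vortex dynamics~\cite{colliander}. In laboratory units, with $L$ now a length, the parameters are
\begin{equation}
I_\text{c}=4\kappa A^2|q|n_\text{s}\sigma\xi\omega_\text{p}\,e^{-\kappa L/\xi},\quad
C_\text{J}=\frac{\epsilon_0\sigma}{L+2\ell\xi}.
\end{equation}

We can now test the two-mode approximation. It is built from the even and odd stationary states $\psi_\pm$ that are positive for $x>0$, with potentials $V_\pm$ and energies $E_\pm$. In our units, its Josephson energies and capacitance are~\cite{MTR}
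\begin{subequations}\label{eq:twomode}
\begin{gather}
E_{\text{J}1}=\frac{E_--E_+}{2},\quad
E_{\text{J}2}=-\frac18\int(V_-'-V_+')^2dx,\\
\frac1{C_\text{2m}}=\frac1{a^2}\int_0^\infty\left(\int_x^\infty\psi_+\psi_-\,dx'\right)^2dx.
\end{gather}
\end{subequations}
In the regime of Result 1, $E_{\text{J}1}/I_0-1$ and $E_{\text{J}2}/I_0$ are exponentially small, while $2/C_\text{2m}=L+2a/3+O(1)$ [Appendix~\ref{sec:twomode}]. (The coefficient of $a$ appears as $3/2$ in the preprint of Ref.~\cite{MTR}; the integral gives $2/3$.) The two-mode frequency therefore obeys
\begin{equation}\label{eq:ratio}
\frac{\omega_\text{2m}}{\omega}=\sqrt{1+\frac{2a}{3L}}\,\left[1+O(1/L)\right].
\end{equation}
It is asymptotically correct if and only if $a/L\to0$. For thick islands it is wrong by an unbounded factor, even though $\psi_\pm$ are then degenerate to exponential accuracy. A frozen mode must spread the transferred charge through the whole island, which leaves an electric field in the bulk. The true condensate screens this field.

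Reference~\cite{MTR} also asks whether another geometry could give $E_{\text{J}1}<-4E_{\text{J}2}$, the condition for a ground state with $\phi\neq0$. Setting $\psi_0=\psi_+$ and $\psi=\psi_-$ in Eq.~\eqref{eq:relative} gives
\begin{equation}
E_{\text{J}1}+4E_{\text{J}2}=\frac12\int\psi_+^2\left|(\psi_-/\psi_+)'\right|^2dx>0.
\end{equation}
This requires only a localized, nodeless $\psi_+$. It holds at every separation and for every symmetric background, and the same computation applies with gradients in three dimensions.

We turn to the harmonics of the CPR, which lie below the error terms of Result 1. To define them exactly, we repeat the island with period $L+a$ and minimize the energy per period, with $V$ periodic and
\begin{equation}\label{eq:twist}
\psi(x+L+a)=e^{i\phi}\psi(x).
\end{equation}
Then $\phi$ is the phase difference between neighboring island centers, and the minimizer carries a uniform current $I(\phi)=2\im(\psi^*\psi')=\sum_{n\ge1}I_n\sin n\phi$. Let $W$ be the principal branch of the Lambert function, defined by $W(z)e^{W(z)}=z$~\cite{corless}.

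\emph{Result 2.} Fix $a\ge1$. For all sufficiently large $L$ and every $\phi$, the minimizer is unique up to a constant phase, and
\begin{subequations}\label{eq:lambert}
\begin{gather}
I(\phi)=I_0\sin\phi\,F(\lambda\cos\phi),\qquad\lambda\equiv\frac{I_0L^3}{96\kappa^2},\\
F(z)=W(z)/z+O(1/L).
\end{gather}
\end{subequations}
Here $F$ is analytic, and the error is uniform, on the complex disk $|z|\le1/3$. For every fixed $n\ge1$,
\begin{equation}\label{eq:harmonics}
I_n=\frac{I_0}{n!}\left(-\frac{n\lambda}{2}\right)^{n-1}\left[1+O(1/L)\right].
\end{equation}

The proof is in Appendix~\ref{sec:harmonics}, and the mechanism is as follows. The two tails interfere and deposit a nearly uniform density $I_0F\cos\phi/(2\kappa)$ in the gap. By Gauss's law, this adds to the barrier a parabola of area $I_0FL^3\cos\phi/(48\kappa)$. The tunneling exponent increases by this area divided by $2\kappa$, so that $F=e^{-\lambda F\cos\phi}$.

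The first two corrections to the sinusoidal CPR are
\begin{equation}\label{eq:I23}
I_2\sim-\frac{L^3I_0^2}{192\kappa^2},\qquad I_3\sim\frac{3I_2^2}{2I_1}.
\end{equation}
The second harmonic thus decays as $L^3e^{-2\kappa L}$, with no Gaussian factor of the kind used for extrapolation in Ref.~\cite{MTR}. The harmonics with $n\ge3$, which vanish in the two-mode theory, are nonzero and alternate in sign. As a rough check, the published fit for the first harmonic, $\ln I_1\approx0.155-0.507L$, turns Eq.~\eqref{eq:I23} into $\ln|I_2|\approx-33.1$ at $L=40$. The published fit for the second harmonic gives $-33.4$, although these fits concern the two-mode theory with semi-infinite islands.

Equation~\eqref{eq:harmonics} also has a circuit interpretation. A sinusoidal junction in series with an inductor obeys Kepler's equation $I=I_0\sin(\phi-\lambda I/I_0)$, whose Fourier coefficients are $2I_0(-1)^{n-1}J_n(n\lambda)/(n\lambda)$. For small $\lambda$ these reduce to Eq.~\eqref{eq:harmonics}. To leading order in every harmonic, the space charge therefore imitates the kinetic inductance of $L^3/(48\kappa^2)$ healing lengths of superconductor. Its harmonic ratios are independent of the junction area, however, so the area-scaling test of Ref.~\cite{kim} would classify it as intrinsic.

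In summary, the Josephson relations and the Hamiltonian of Eq.~\eqref{eq:H} follow from the planar field equations with controlled errors. Eliminating the two-mode approximation corrects the capacitance and supplies all harmonics of the CPR. Our results are asymptotic in $L$, and we have not evaluated $\kappa$, $A$, $\ell$, or $L_0$ numerically. They concern the classical field theory, so quantizing $H$ remains a separate step, as it is in Ref.~\cite{MTR}. External drives, transverse variations, and a version of Result 2 that is uniform in $a$ remain open.

\appendix

\section{Single island}\label{sec:island}

In Appendices~\ref{sec:island}--\ref{sec:twomode}, $K$ is a positive constant that may depend on $\Lambda$ and change from line to line, but is independent of $a$ and $L$. The symbols $O$ and $\asymp$ refer to such constants. We write $\Ot(X)$ for a quantity bounded by $K(a+L)^KX$, and $\|\cdot\|$ for the $L^2$ norm.

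Here $\chi$ is the indicator of $(-a,0)$. Smoothing it with a fixed even mollifier of unit width gives a trial density of energy at most $K$. Along a minimizing sequence, the mass beyond a point $y>0$ equals $2V'(y)$. This function decreases and has bounded $L^2$ norm, so it is at most $K/\sqrt y$. The same holds on the other side. No mass escapes, and lower semicontinuity gives a minimizer $u\ge0$ with $E_0\le K$. Absorbing the Lagrange multiplier into $U$, we have
\begin{equation}\label{eq:single}
u''=Uu,\qquad2U''=\chi-u^2,
\end{equation}
and $u>0$ by uniqueness for the first equation.

For any Lipschitz function $\zeta$ of compact support, Eq.~\eqref{eq:single} and $\|U'\|\le K$ imply
\begin{subequations}
\begin{gather}
\left|\int\zeta(u^2-\chi)\right|\le K\|\zeta'\|,\label{eq:t1}\\
\int(\zeta'^2+U\zeta^2)\ge0,\qquad\int U\zeta^2u^2\le\int\zeta'^2u^2.\label{eq:t2}
\end{gather}
\end{subequations}
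Take $\zeta=(1-|y-y_*|/r)_+$. With $r=1$, Eq.~\eqref{eq:t1} bounds the local mass, so $\|u'\|\le K$ gives $u\le K$. Then $|U''|\le K$ and hence $|U'|\le K$. The first inequality in Eq.~\eqref{eq:t2} now gives $U\ge-K$. With $y_*$ in the island and $r$ a large constant, Eq.~\eqref{eq:t1} gives $\int\zeta u^2\ge1/4$, and therefore $\int\zeta^2u^2\ge1/K$. The second inequality then gives $U(y_*)\le K$. By Harnack's inequality, $u\asymp1$ and $|u'|+|U|\le K$ within any fixed distance of the island.

For $y>0$ we have $2U'=\int_y^\infty u^2>0$. If $U(\infty)\le0$, then $u$ would be positive, concave, and square integrable on a half-line, which is impossible. So $u$ decays exponentially and $U(\infty)=\kappa^2$ is positive and finite. The quantity $u'^2-Uu^2-U'^2$ is constant in the vacuum and vanishes at infinity. Consequently $\Gamma\equiv-u'/u$ satisfies
\begin{equation}
\Gamma'=\Gamma^2-U=(U'/u)^2
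\end{equation}
and increases to $\kappa$. It follows that $K\ge\int_0^\infty u^2\ge u(0)^2/(2\kappa)$, so $\kappa\ge1/K$. The bound on $\int_0^\infty u^2$ also forces $u(y_1)\le u(0)/e$ at some $y_1\le K$, so $\Gamma\ge1/K$ for $y\ge y_1$. Hence $U'\le Ku^2$ for all $y\ge0$. Integrating $U'$ and $\Gamma'$ from infinity gives $\kappa^2-U\le Ku^2$ and $\kappa-\Gamma\le Ku^2$. We conclude that $\kappa\asymp A\asymp1$ and
\begin{equation}\label{eq:tail}
\left|\frac{ue^{\kappa y}}{A}-1\right|+|\Gamma-\kappa|+|U-\kappa^2|+U'\le Ke^{-2\kappa y}
\end{equation}
for $y\ge0$. By Eq.~\eqref{eq:relative}, $u$ is unique and hence symmetric about the center of the island. In particular, $|U-\kappa^2|\le Ku^2$ everywhere.

For any function $h$ and $y>0$, Eq.~\eqref{eq:tail} gives $u(y)|h(y)-h(0)|\le K\int_0^ye^{-\kappa(y-y')}|uh'|\,dy'$. Young's inequality then yields
\begin{equation}\label{eq:hardy}
\|u(h-h(0))\|+\|u(h-h(0))\|_\infty\le K\|uh'\|
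\end{equation}
on any interval $(0,Y)$. On $(-\infty,Y)$ the same bound holds with $K$ replaced by $Ka$.

Since $\kappa\ge1/K$, we may choose $\delta$ small and $L_0$ large so that each of the finitely many prefactors hidden in $\Ot$ below is at most $\eps^{-1/100}$.

\section{Screening charge}\label{sec:screening}

Let $N^2=4\|u\gamma'\|^2+\int_{-\infty}^0p^2$. Testing $p'=2u^2\gamma$ against a fixed bump in $(-1,0)$ gives $|\gamma(0)|\le KN$. By Eq.~\eqref{eq:hardy}, $|1-p|\le KNe^{-\kappa y}$ for $y>0$. Since $p^2-1\ge2(p-1)$, the functional in Eq.~\eqref{eq:ell} is at least $N^2-KN$. It is continuous, strictly convex, and coercive in the norm $\|u\gamma\|+\|u\gamma'\|$, so it has a unique minimizer. A normalized bump in $(-1,0)$ gives it a value at most $K$. Therefore $|\ell|\le K$, and $N\le K$ at the minimizer.

Define $v$ by $v'=-p/2$ and $\int u^2v=0$. The Euler-Lagrange equation is
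\begin{equation}\label{eq:response}
u^2\gamma'=\int_{-\infty}^yu^2v=-\int_y^\infty u^2v.
\end{equation}
Starting from $\|u\gamma\|\le Ka$, we find successively that $p$, $v$, $\gamma'$, and $\gamma$ are bounded by $K(a+|y|)^K$. Since $p$ decays exponentially for $y<-a$, we also have $v=\Ot(1)$ uniformly for $y\le b$, where $b\equiv L/2$. An integration by parts gives
\begin{equation}
\int_{-\infty}^b\left(4u^2\gamma'^2+p^2\right)=\left[4u^2\gamma\gamma'-2pv\right]_{y=b}.
\end{equation}
The left side is $b+\ell+\Ot(\eps)$, so
\begin{equation}\label{eq:vb}
-2v(b)=1/C+\Ot(\eps).
\end{equation}

\section{Energy}\label{sec:energy}

On the half-line $y=y_j\le b$, write $\psi=uh_j$ and $P_j=\int_{-\infty}^y(|\psi|^2-u^2)$. Then $\partial_yV=U'-P_j/2$ and $P_j(b)=Q_j+\int_b^\infty u^2$. Integrating by parts with Eq.~\eqref{eq:single}, we find that the energy of this half-line is
\begin{multline}
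\int_{-\infty}^b\left(u^2|h_j'|^2+\tfrac14P_j^2+U'^2-Uu^2\right)dy\\
-\Gamma(b)|\psi(0)|^2-U(b)P_j(b).
\end{multline}
Here $\psi(0)$ is the value at the center of the gap. Using $Q_\Lf+Q_\Rt=0$, $E_0=\int(U'^2-Uu^2)$, and Eq.~\eqref{eq:tail}, we obtain
\begin{subequations}\label{eq:split}
\begin{gather}
\En=2E_0+G_\Lf+G_\Rt+T[\psi]+O(\eps^2),\\
G_j\equiv\int_{-\infty}^{b/2}u^2|h_j'|^2+\frac14\int_{-\infty}^bP_j^2,\\
T[\psi]\equiv\sum_j\int_{b/2}^bu^2|h_j'|^2-2\Gamma(b)|\psi(0)|^2.
\end{gather}
\end{subequations}

The quadratic form $T$ involves only $|x|\le L/4$. For $\zeta$ vanishing at both ends of this interval, it equals $\int(|\zeta'|^2+U(b-|x|)|\zeta|^2)\asymp\|\zeta\|_{H^1}^2$. Let $\psi^\circ$ minimize $T$ among functions with the same end values as $\psi$. Then
\begin{equation}\label{eq:D}
T[\psi]=T[\psi^\circ]+D,\qquad D\asymp\|\psi-\psi^\circ\|_{H^1}^2.
\end{equation}
With $\alpha_j=h_j(b/2)$ and $r=\int_{b/2}^bu^{-2}$, the minimizer on side $j$ is
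\begin{equation}\label{eq:harmonic}
\psi^\circ=u\left[\alpha_j+\frac{\beta-\alpha_j}{r}\int_{b/2}^yu^{-2}\right],
\end{equation}
where $\beta$ minimizes $r^{-1}\sum_j|\beta-\alpha_j|^2-2\Gamma(b)u(b)^2|\beta|^2$. Both $1/r$ and $2\Gamma(b)u(b)^2$ equal $(I_0/2)[1+O(\eps^{1/2})]$. Hence $\beta=(\alpha_\Lf+\alpha_\Rt)[1+O(\eps^{1/2})]$ and
\begin{equation}\label{eq:T}
T[\psi^\circ]=-I_0\re(\alpha_\Lf^*\alpha_\Rt)+O(\eps^{3/2})\sum_j|\alpha_j|^2.
\end{equation}

Now assume $\En\le2E_0+\Lambda I_0$. The mass and kinetic energy bound $\|\psi\|_\infty$, so $h_j(0)=\Ot(1)$. Equation~\eqref{eq:hardy} gives $|\alpha_j-h_j(0)|\le K\eps^{-1/4}G_j^{1/2}$. Inserting this into Eqs.~\eqref{eq:split}--\eqref{eq:T} yields
\begin{equation}
(1-K\eps^{1/2})(G_\Lf+G_\Rt)+D\le\Ot(\eps).
\end{equation}
It follows that $|\psi(0)|^2$, $T[\psi]$, and $\int_{-\infty}^bu^2|h_j'|^2$ are all $\Ot(\eps)$. By Eq.~\eqref{eq:hardy}, $\psi-h_j(0)u$ is $\Ot(\eps^{1/2})$ in $L^2$ and $L^\infty$ on the half-line. Testing $P_j'=|\psi|^2-u^2$ against a bump in the island gives $|h_j(0)|=1+\Ot(\eps^{1/2})$, and Eq.~\eqref{eq:variables} gives $c_j=h_j(0)+\Ot(\eps^{1/2})$. So $e_j\equiv e^{i\theta_j}$ is well defined, and on the half-line
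\begin{equation}\label{eq:close}
\psi=e_j(u+\nu_j),\qquad\|\nu_j\|+\|\nu_j\|_\infty=\Ot(\eps^{1/2}).
\end{equation}
In particular, $Q=\Ot(\eps^{1/2})$, $\alpha_j=e_j+\Ot(\eps^{1/4})$, and $T[\psi^\circ]=-I_0\cos\phi+\Ot(\eps^{5/4})$.

To extract the charging energy, put $\rho=|h_j|-1$. Then $|\rho'|\le|h_j'|$, $|u\rho|\le|\nu_j|$, and $P_j'=2u^2\rho+u^2\rho^2$. Equations~\eqref{eq:response} and~\eqref{eq:vb} give
\begin{align}
B_j&\equiv\int_{-\infty}^{b/2}u^2\gamma'\rho'+\frac14\int_{-\infty}^bpP_j\nonumber\\
&=-\tfrac12v(b)P_j(b)+\left[u^2\gamma'\rho\right]_{y=b/2}\nonumber\\
&\qquad+\int_{b/2}^bu^2v\rho+\frac12\int_{-\infty}^bu^2v\rho^2\nonumber\\
&=Q_j/(4C)+\Ot(\eps^{3/4}).
\end{align}
Completing the square around $(\rho,P_j)=Q_j(\gamma,p)$, we find
\begin{equation}
G_j\ge\tfrac14\|P_j-Q_jp\|^2+2Q_jB_j-\frac{Q^2}{4C}-\Ot(\eps^{3/2}),
\end{equation}
where the norm is taken over $y\le b$. Altogether,
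\begin{subequations}\label{eq:lower}
\begin{gather}
\En\ge2E_0+H(Q,\phi)+X-\Ot(\eps^{5/4}),\\
X\equiv D+\frac14\sum_j\|P_j-Q_jp\|^2.
\end{gather}
\end{subequations}

For the field $\Psi$ of Eq.~\eqref{eq:trial}, both $Q^2$ and all polynomially weighted overlaps of $u_\Lf$ and $u_\Rt$ are $\Ot(\eps)$. So $\mathcal N=1+\Ot(\eps)$, and the charge and phase of $\Psi$ equal its parameters up to $\Ot(\eps)$. In $L^2$, we have $P_j=Q_jp+\Ot(\eps)$ on $y\le b$ and $uh_j'=e_jQ_ju\gamma'+\Ot(\eps^{3/4})$ on $y\le b/2$. Thus $G_j=Q^2/(4C)+\Ot(\eps^{5/4})$. On $|x|\le L/4$, the operator $-\partial_x^2+U(b-|x|)$ annihilates $\Psi^\circ$ and maps $\Psi$ to a function of size $\Ot(\eps^{3/4})$, so $D=\Ot(\eps^{3/2})$. Finally, $\alpha_j=e_j+\Ot(\eps^{1/2})$. Therefore
\begin{equation}\label{eq:upper}
\En[\Psi]=2E_0+H(Q,\phi)+\Ot(\eps^{5/4}),
\end{equation}
which completes the proof of Result 1(i).

\section{Equations of motion}\label{sec:dynamics}

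Global solutions exist by a standard argument (compare Ref.~\cite{deleo}). For neutral fields we may take $V=-\frac14\int(|x-x'|-|x|)(|\psi|^2-\chi)\,dx'$. With this formula, $\psi\mapsto V\psi$ is locally Lipschitz on $H^1\cap L^2(|x|dx)$. Conservation of mass and energy bounds the $H^1$ norm, and the first moment then grows at most linearly. Energy conservation also makes Appendix~\ref{sec:energy} applicable at all times.

A time-dependent shift of $V$ changes only the global phase, so we set $V(0,t)=U(b)$. On half-line $j$,
\begin{equation}\label{eq:w}
w\equiv V-U(b-|x|)=\frac12\int_y^bP_j=\Ot(\eps^{1/2})|x|^{1/2}.
\end{equation}

We first treat the phase. Since $(-\partial_y^2+U)(u\gamma)=-uv$, the EOM give
\begin{equation}
i\dot c_j=2\int u_j\left[(V-U_j)\gamma_j-v_j\right]\psi\,dx.
\end{equation}
The opposite half-line contributes $\Ot(\eps)$ by Eq.~\eqref{eq:close}. On half-line $j$ we use $2u\re\nu_j=P_j'-|\nu_j|^2$ and $\int u^2v=0$. Multiplying by $e_j^*$ and taking the real part, we obtain
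\begin{align}
-|c_j|\dot\theta_j&=\int_{-\infty}^b\left(p'w-vP_j'\right)dy+\Ot(\eps)\nonumber\\
&=-v(b)P_j(b)+\Ot(\eps).
\end{align}
The bulk terms cancel after integration by parts because $\partial_yw=-P_j/2$ and $v'=-p/2$. By Eq.~\eqref{eq:vb},
\begin{equation}\label{eq:phidot}
\dot\theta_j=-\frac{Q_j}{2C}+\Ot(\eps),\qquad\dot\phi=\frac QC+\Ot(\eps).
\end{equation}

For the charge, write $\psi=\Psi_0+\eta$ with $\Psi_0=\sum_je_ju_j$, so that $\|\eta\|=\Ot(\eps^{1/2})$. For $|x|\le L/8$ we have $u_j=O(\eps^{3/8})$ and $r^{-1}u\int_{b/2}^yu^{-2}=u(L-y)[1+O(\eps^{1/4})]$, with the corresponding estimates for first derivatives. Equation~\eqref{eq:harmonic} then shows that $\psi^\circ-\Psi_0$ and its derivative are $\Ot(\eps^{5/8})$ there. Hence
\begin{equation}\label{eq:eta}
\|\eta\|_{H^1(|x|<L/8)}^2\le KD+\Ot(\eps^{5/4}).
\end{equation}

The current contains a term linear in $\eta$, which we remove by modifying $Q$. Let $S$ be smooth and odd, with $|S'|\le K/L$, equal to $S_\Lf=1/2$ for $x\le-L/8$ and to $S_\Rt=-1/2$ for $x\ge L/8$. Put $g_j=(S-S_j)u_j$, so that $\|g_j\|=O(\eps^{3/8})$, and define
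\begin{equation}
\tilde Q\equiv\int S|\psi|^2-2\re\sum_je_j^*\int g_j\psi=Q+\Ot(\eps^{3/4}).
\end{equation}
With primes now denoting $\partial_x$, its exact derivative is
\begin{multline}\label{eq:Qexact}
\dot{\tilde Q}=2\im\int S'\psi^*\psi'\\
-2\im\sum_je_j^*\int g_j\left(-\partial_x^2+V+\dot\theta_j\right)\psi.
\end{multline}
We sort the terms by their order in $\eta$.

At order zero, $2\im(\Psi_0^*\Psi_0')=I_0\sin\phi\,[1+O(\eps^{3/4})]$ on the support of $S'$, and $\int S'=-1$. In the second line, the contribution of $e_ju_j$ is real and drops out. The other island $k$ contributes $\int g_j(V-U_k+\dot\theta_j)u_k$. This is $\Ot(\eps^{3/2})$, since $V-U_k=w+O(\eps^{3/4})$ on the support of $g_j$.

At first order, the first line gives $2\im\sum_je_j^*\int S'(u_j\eta'-u_j'\eta)$. This is canceled exactly, because
\begin{equation}
\int g_j\left(-\partial_x^2+U_j\right)\eta=\int S'\left(u_j\eta'-u_j'\eta\right).
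\end{equation}
What remains is $\int g_j(V-U_j+\dot\theta_j)\eta$. We have $\|g_j(w+\dot\theta_j)\|=\Ot(\eps^{7/8})$. The function $g_j[U(b-|x|)-U_j]$ is supported on the opposite half-line, where it is bounded by $Ku_j(u_k^2+u_j^2)$, so its norm is $\Ot(\eps)$. The remainder is therefore $\Ot(\eps^{11/8})$.

The second-order term is bounded using Eq.~\eqref{eq:eta} and $|S'|\le K/L$. We arrive at
\begin{equation}\label{eq:Qdot}
\left|\dot{\tilde Q}+I_0\sin\phi\right|\le\frac KLD+\Ot(\eps^{5/4}).
\end{equation}
The coefficient of $D$ is independent of $a$, which is what makes the next step uniform.

Let $\tilde H=H(\tilde Q,\phi)=H(Q,\phi)+\Ot(\eps^{5/4})$. Equation~\eqref{eq:lower} gives $|\tilde Q|/C\le K\omega$. Together with Eq.~\eqref{eq:relaxed} and energy conservation, it also gives
\begin{equation}
X(t)\le|\tilde H(t)-\tilde H(0)|+2\eps^{6/5}.
\end{equation}
Equations~\eqref{eq:phidot} and~\eqref{eq:Qdot} give
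\begin{equation}
|\dot{\tilde H}|\le\frac{K\omega}{L}X+\Ot(\eps^{7/4})\le\frac{K\omega}{L}\left(X+\eps^{6/5}\right).
\end{equation}
By Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
X(t)+|\tilde H(t)-\tilde H(0)|\le K\eps^{6/5}e^{K\omega|t|/L}\le\eps^{7/6}
\end{equation}
for $\omega|t|\le\delta L^2$, once $\delta$ is small enough.

On $|x|\le1$, both $\Psi_0$ and $\Psi_0'$ are $O(\eps^{1/2})$. Equations~\eqref{eq:eta} and~\eqref{eq:gronwall} thus give $I=I_0\sin\phi+O(\eps^{13/12})$. By Eq.~\eqref{eq:w}, $w=Q_j[v-v(b)]+O(X^{1/2}|x|^{1/2})$ on half-line $j$. The even function $U(b-|x|)$ does not contribute to $\Delta V$, so $\Delta V=Q/C+\Ot(\eps^{7/12})$. With Eq.~\eqref{eq:phidot}, this proves Result 1(ii).

In the variables $n=\tilde Q/(C\omega)$ and $\tau=\omega t$, we have shown that
\begin{equation}
\frac{d\phi}{d\tau}=n+O(\eps^{1/6}),\quad\frac{dn}{d\tau}=-\sin\phi+O(\eps^{1/6}).
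\end{equation}
The deviation from the pendulum trajectory is always at most $K\eps^{1/6}e^{|\tau|}$. On a compact energy range that avoids the separatrix, the period and its energy derivative are bounded, so the linearized pendulum flow grows at most linearly in $\tau$. Under the condition in (iii), Eq.~\eqref{eq:gronwall} keeps the solution in such a range. Variation of constants then bounds the deviation by $K\eps^{1/6}(1+\tau^2)$. This proves Result 1(iii).

\section{Two-mode parameters}\label{sec:twomode}

The states $\psi_\pm$ are the minimizers of $\En$ among even and odd fields. They exist by the argument of Appendix~\ref{sec:island}, and Eq.~\eqref{eq:relative} on $x>0$ identifies them with the stationary states that are positive there. They have $Q=0$ and $\phi=0,\pi$. Since $\Psi$ has the same parity at these parameter values, Eqs.~\eqref{eq:lower} and~\eqref{eq:upper} give $E_\pm=2E_0\mp I_0+\Ot(\eps^{5/4})$ and $X=\Ot(\eps^{5/4})$. Consequently
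\begin{equation}
E_{\text{J}1}=I_0+\Ot(\eps^{5/4}),\qquad E_{\text{J}2}=\Ot(\eps^{5/4}).
\end{equation}

On the right half-line, let $M=\int_{-\infty}^yu^2$, and let $P_\pm$ denote $P_\Rt$ for $\psi_\pm$. Then
\begin{equation}
\int_{-\infty}^y\psi_+\psi_-=M+\tfrac12\left(P_++P_--Y\right),
\end{equation}
where $Y=\int_{-\infty}^y(\psi_+-\psi_-)^2$. We have $Y=\Ot(\eps)$ by Eq.~\eqref{eq:close}, and $0\le Y\le2M+P_++P_-$ because $\psi_\pm\ge0$. Since $\int_{-\infty}^bM=\Ot(1)$, these bounds give $\|Y\|=\Ot(\eps^{1/2})$. Hence $1/C_\text{2m}=a^{-2}\int_{-\infty}^bM^2+\Ot(\eps^{1/2})$.

By Gauss's law, $M=M_0-2U'$, where $M_0$ rises linearly from $0$ to $a$ across the island. We have $\int_{-\infty}^bM_0^2=a^2b+a^3/3$, $\|U'\|\le K$, and
\begin{equation}
\int_{-\infty}^bM_0U'=aU(b)-\int_{-a}^0U=O(a).
\end{equation}
Therefore $1/C_\text{2m}=L/2+a/3+O(1)$. The Hamiltonian of Ref.~\cite{MTR} is
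\begin{multline}
H_\text{2m}=\frac{Q^2}{2C_\text{2m}}-E_{\text{J}1}\sqrt{1-Q^2/a^2}\cos\phi\\
-2E_{\text{J}2}\left(1-Q^2/a^2\right)\cos^2\phi.
\end{multline}
Its small oscillations have $\omega_\text{2m}^2=E_*(1/C_\text{2m}+E_*/a^2)$ with $E_*=E_{\text{J}1}+4E_{\text{J}2}$, which gives Eq.~\eqref{eq:ratio}.

\section{Harmonics}\label{sec:harmonics}

In this appendix constants may depend on $a$. We measure $x$ from the center of an island, center $u$ and $U$ there, and let $b=(L+a)/2$ be the half-period. A second solution of $s''=Us$ is $s=u\int_0^xu^{-2}$. By Eq.~\eqref{eq:tail}, $s\asymp\min(x,1)e^{\kappa x}$ and $us=1/(2\kappa)+O(e^{-\kappa x})$. At $x=b$,
\begin{equation}\label{eq:us}
\frac us=\frac{I_0}{2}\left[1+O(L\eps)\right],\qquad\frac{(us)'}{us}=O(L\eps).
\end{equation}

On $[0,b]$ we seek $V=U+w$ and $\psi=f+e^{i\phi}\tilde f$, where $f$ and $\tilde f$ both solve $f''=Vf$. We write
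\begin{equation}
f=ue^h,\quad\tilde f=\tau se^k,\quad\tau\equiv\frac{u(b)}{s(b)}e^{h(b)-k(b)},
\end{equation}
with $k(0)=0$, so that $f(b)=\tilde f(b)$. Their Wronskian is $J\equiv f\tilde f'-f'\tilde f=\tau e^{h(0)}$. The current is $2J\sin\phi$, and $f\tilde f=Jus/[1+us(k'-h')]$. With $\mu=J\cos\phi$, the stationary EOM become
\begin{subequations}\label{eq:system}
\begin{gather}
(u^2h')'-u^2w=u^2R_1,\label{eq:s1}\\
w''+u^2h=R_2,\label{eq:s2}\\
k'=s^{-2}\int_0^xs^2(w+R_3),\label{eq:s3}\\
h'(0)=\beta_0,\qquad w'(0)=0,\\
h'(b)+k'(b)=\beta_1,\qquad w'(b)=\beta_2.
\end{gather}
\end{subequations}
The data are $R_1=-h'^2$, $R_3=-k'^2$,
\begin{multline}
R_2=-\frac{\mu us}{1+us(k'-h')}-\tfrac12\tau^2s^2e^{2k}\\
-\tfrac12u^2\left(e^{2h}-1-2h\right),
\end{multline}
$\beta_0=-\mu e^{-2h(0)}/u(0)^2$, $\beta_1=-[(us)'/(us)]_{x=b}$, and $\beta_2=-U'(b)$. The four boundary conditions state that $f'(0)=-\cos\phi\,\tilde f'(0)$, $V'(0)=0$, $f'(b)=-\tilde f'(b)$, and $V'(b)=0$. We first solve this system with $\mu$ an independent complex parameter of size $L^{-3}$. This is far larger than its physical value, and it is what gives access to all Taylor coefficients at once.

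We begin with a linear estimate. Regard the data as given, and define
\begin{subequations}
\begin{gather}
\|(h,w,k)\|_*\equiv|h(0)|+\sup\frac{|h'|+|w|+|k'|}{1+x},\\
\mathcal D\equiv\sup\frac{|R_1|+|R_3|}{1+x}+\int_0^b|R_2|+\sum_i|\beta_i|.
\end{gather}
\end{subequations}
We claim that for large $b$ the system has a unique solution, and that
\begin{equation}\label{eq:linear}
\|(h,w,k)\|_*\le K\mathcal D.
\end{equation}
To see this, subtract from $w$ the function $w_0$ with $w_0''=R_2$, $w_0(0)=0$, and $w_0'(b)=\beta_2$. Since $|w_0'|\le\mathcal D$, it can be absorbed into $R_1$ and $R_3$. We may thus assume $R_2=0$, $w'(b)=0$, and $|w'(0)|\le\mathcal D$.

Put $\mathcal D'=\mathcal D+u(b)|h'(b)|$ and $N^2=\int(u^2|h'|^2+|w'|^2)$. Integrating Eqs.~\eqref{eq:s1} and~\eqref{eq:s2} shows that $\int u^2w$ and $\int u^2h$ are $O(\mathcal D')$. With Eq.~\eqref{eq:hardy} and $|w-w(0)|\le\sqrt xN$, this bounds $|w(0)|$, $\|uh\|$, and $\|uh\|_\infty$ by $K(N+\mathcal D')$. Multiply the two equations by $h^*$ and $w^*$, add them, and take the real part. The coupling terms cancel, leaving
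\begin{equation}
N^2=\re\left\{\left[u^2h'h^*+w'w^*\right]_0^b-\int u^2R_1h^*\right\}.
\end{equation}
The right side is at most $K\mathcal D'(N+\mathcal D')$, so $N\le K\mathcal D'$. Equation~\eqref{eq:s2} now gives $|w'|\le K\mathcal D'$, and Eq.~\eqref{eq:s3} gives $|w|+|k'|\le K\mathcal D'(1+x)$. The boundary condition at $b$ then yields $|h'(b)|\le Kb\mathcal D'$. Since $bu(b)\to0$, we conclude that $\mathcal D'\le2\mathcal D$. Finally,
\begin{equation}\label{eq:hprime}
h'=u^{-2}\left[u(b)^2h'(b)-\int_x^bu^2(w+R_1)\right]
\end{equation}
gives $|h'|\le K\mathcal D(1+x)$, proving Eq.~\eqref{eq:linear}. The unknowns $h(0)$ and $w(0)$ are subject to two linear conditions at $b$, so uniqueness implies existence.

Now set $\mu=48\kappa^2Z/L^3$ with $|Z|<2$. At $(h,w,k)=0$ the data have $\mathcal D=O(b^{-2})$. On a ball of radius $K_1b^{-2}$, with $K_1$ fixed, $h$ and $k$ are bounded while $h'$ and $k'$ are $O(1/b)$. The Lipschitz constants of the data on this ball are as follows: $O(1/b)$ for $R_1$, $R_3$, and the first term of $R_2$; $O(b^2\eps)$ for the second term of $R_2$; $O(b^{-2})$ for its third term; and $O(b^{-3})$ for $\beta_0$. By Eq.~\eqref{eq:linear}, solving the linear problem defines a contraction of the ball when $K_1$ and then $b$ are large. Its fixed point is analytic in $Z$ and real for real $Z$.

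At the fixed point, $R_2+\mu/(2\kappa)$ has $L^1$ norm $O(b^{-3})$, and $u^2h=O(b^{-2}e^{-\kappa x})$. Integrating Eq.~\eqref{eq:s2} gives $w'=O(b^{-2})$ and
\begin{equation}
w=\frac{\mu}{2\kappa}\left(bx-\frac{x^2}{2}\right)+O(b^{-2}).
\end{equation}
The kernels in Eqs.~\eqref{eq:s3} and~\eqref{eq:hprime} decay exponentially. Their integrals equal $1/(2\kappa)$ up to terms that decay exponentially away from the endpoints. Since $w=O(1/b)$, while $w'$, $R_1$, and $R_3$ are $O(b^{-2})$, both $k'-w/(2\kappa)$ and $h'+w/(2\kappa)$ have $L^1$ norm $O(1/b)$. Therefore
\begin{align}
h(0)+h(b)-k(b)&=-\frac1\kappa\int_0^bw+O(1/b)\nonumber\\
&=-Z+O(1/L).
\end{align}
By Eq.~\eqref{eq:us}, $J=(I_0/2)e^{-Z+\mathcal R(Z)}$, where $\mathcal R=O(1/L)$ is analytic. The condition $\mu=J\cos\phi$ now reads
\begin{equation}\label{eq:scalar}
Z=ze^{-Z+\mathcal R(Z)},\qquad z=\lambda\cos\phi.
\end{equation}
Because $e/3<1$, Rouch\'e's theorem gives a unique root in $|Z|<1$ for every complex $|z|\le1/3$. This root is analytic in $z$ and real for real $z$. The map $Z\mapsto ze^{-Z}$ contracts the unit disk with ratio at most $e/3$ and fixes $W(z)$, so $Z=W(z)+O(1/L)$. Setting $F=e^{-Z+\mathcal R(Z)}$ gives Eqs.~\eqref{eq:lambert} for the solution we have constructed.

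It remains to identify this solution with the minimizer. Extend it to $[0,2b]$ by $V(2b-x)=V(x)$, $f(2b-x)=\tilde f(x)$, and $\tilde f(2b-x)=f(x)$. The conditions at $b$ make these extensions continuously differentiable. Those at $0$ give neutrality and Eq.~\eqref{eq:twist} for both $\psi$ and $\psi'$. Since $\tilde f(0)=0$ and $\tilde f>0$ on $(0,2b]$, the lowest Dirichlet eigenvalue of $-\partial_x^2+V$ on the cell is positive. The Dirichlet form domain has codimension one in the twisted form domain, so the second twisted eigenvalue is also positive. Zero is therefore the lowest twisted eigenvalue, and it is simple. Equation~\eqref{eq:relative}, applied to one cell, shows that $\psi$ is the unique minimizer up to a phase.

Finally, $W(z)/z=\sum_{n\ge1}(-n)^{n-1}z^{n-1}/n!$~\cite{corless}. By Cauchy's estimates, the coefficient of $z^l$ in $F$ is bounded by $K3^l$ and differs from that in $W(z)/z$ by at most $K3^l/L$. The product $\sin\phi\cos^l\phi$ contains $\sin n\phi$ only for $l\ge n-1$, with coefficient $2^{1-n}$ at $l=n-1$. The terms with $l\ge n$ contribute $O(I_0\lambda^n)$ to $I_n$. This proves Eq.~\eqref{eq:harmonics}.

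\end{document}
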